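\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Gb}{\overline{\mathcal G}}
\newcommand{\alg}{\mathfrak A}
\newcommand{\ADiff}{\mathfrak A_{\mathrm{Diff}}}
\newcommand{\AAuto}{\mathfrak A_{\mathrm{Auto}}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Uniqueness in Quantum Geometry\\ without Regularity or Naturality}
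\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $C^*$-algebra generated by the Weyl algebra of quantum geometry and the diffeomorphisms is studied. Fleischhack proved that a representation with a cyclic invariant vector is the fundamental one if it is regular and natural and if dimension, surfaces and smearings are suitably restricted. It is shown that all these assumptions can be dropped in every dimension at least two, and that invariance under finitely many analytic diffeomorphisms is enough. The reason is a spectral gap for the diffeomorphisms on the Ashtekar--Lewandowski Hilbert space. Invariant states on the Weyl algebra alone are treated as well, for Fleischhack's surfaces and smearings. There, naturality is still superfluous, but regularity is not. The regular invariant state is unique in dimension at least three, and in dimension two precisely for semisimple structure groups.
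\end{abstract}

\section{Introduction}

Loop quantum gravity is built on one particular Hilbert space, $\HH_0=L_2(\Ab,\mu_0)$. Here $\Ab$ is the space of generalized connections on a manifold $M$ with compact structure group $G$, and $\mu_0$ is the Ashtekar--Lewandowski measure \cite{AL}. Parallel transports and exponentiated fluxes generate a $C^*$-algebra of operators on $\HH_0$, the Weyl algebra $\alg$. Adding the diffeomorphisms gives $\ADiff$, and adding the gauge transforms too gives $\AAuto$. Since field theories tend to have many inequivalent representations, one would like to derive the defining one, called the fundamental representation $\pi_0$, from as little as possible. Ideally, a cyclic diffeomorphism invariant vector should be all that is needed.

\subsection{Earlier Results}

Following work of Sahlmann and Thiemann \cite{ST}, Fleischhack \cite[Theorem 7.14]{F} proved that a representation of $\AAuto$ with an invariant vector, cyclic for $\alg$, is equivalent to $\pi_0$ under five further assumptions:
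\begin{itemize}
\item the representation is \emph{regular}, i.e., weakly continuous on one-parameter groups of fluxes;
\item it is \emph{natural}, a condition on how the diffeomorphisms act on the cyclic components of its restriction to $C(\Ab)$;
\item $\dim M\ge3$;
\item the surfaces have finite wide triangulations;
\item the smearing functions are constant up to gauge.
\end{itemize}
His paper closes by asking whether the first two are necessary. See also the review \cite{F2}.

Lewandowski, Oko\l\'ow, Sahlmann and Thiemann \cite{LOST} proved uniqueness of the invariant state on the $*$-algebra of holonomies and non-exponentiated fluxes with compactly supported smearings. In that setting all moments of the fluxes exist by assumption. Without compact supports there are other states for $G=U(1)$ \cite{LOST,DO}. Both uniqueness theorems use piecewise analytic diffeomorphisms. Uniqueness of the regular invariant state on the Weyl algebra is sometimes quoted without further hypotheses (e.g., \cite[Theorem 2.1]{T}), but the proofs we know of need naturality or domain assumptions.

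\subsection{Achievements of the Present Paper}

Our main result, Theorem \ref{thm:main}, answers both of Fleischhack's questions in the negative.
\begin{itemize}
\item If $\dim M\ge2$, every representation of $\ADiff$ or $\AAuto$ with a cyclic invariant vector is equivalent to $\pi_0$. Regularity and naturality are not needed, and surfaces and smearings are arbitrary. Invariance under a fixed finite set of analytic diffeomorphisms suffices. For $M=S^1$ the statement is false.
\end{itemize}
This uses, as the hypothesis of \cite{F} allows, that the diffeomorphisms belong to the represented $C^*$-algebra. One may prefer to ask only that they are implemented by unitaries, which amounts to studying invariant states on $\alg$. For this version we keep the surfaces and smearings of \cite{F}. Let $\omega_0$ be the state given by the constant function $\one\in\HH_0$.
\begin{itemize}
\item For $\dim M\ge2$, the state $\omega_0$ is the only regular invariant state iff $\dim M\ge3$ or $G$ is semisimple. Non-regular invariant states always exist (Theorem \ref{thm:states}).
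\item For $\dim M\ge3$ and simple $G$, such as $SU(2)$, a single expectation value of a gauge and diffeomorphism invariant state equals the weight with which this state contains $\omega_0$. No continuity is assumed (Theorem \ref{thm:weight}).
\end{itemize}

\subsection{Idea of the Proofs}

The diffeomorphisms are known to act ergodically with respect to $\mu_0$ \cite{MTV}. We strengthen this to a spectral gap. There are finitely many diffeomorphisms such that each graph is made longer by most of them and by most of their inverses. Hence their average is close in norm to the projection onto $\one$. This projection therefore lies in $\ADiff$, and it forces every invariant vector to define the state $\omega_0$. The norm estimate is Powers' averaging argument \cite{P}, and the use of shears that mostly increase a length is familiar from expander graphs of Margulis type \cite{GG}. Random walks that expand all tangent vectors on average were constructed on closed manifolds in \cite{Po,ES}. We need a two-sided version on arbitrary manifolds and construct it directly.

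For states on $\alg$, we observe that a simplex can absorb any number of small bumps along its boundary without changing its diffeomorphism type. The fluxes through the bumps are exchangeable, so de Finetti's theorem and regularity force them to vanish. The last step, flipping a simplex and taking square roots, is taken from \cite{F}. In dimension two, commutators replace the bumps.

\subsection{Structure of the Article}

Section \ref{sec:general} contains three abstract lemmas, and Section \ref{sec:background} recalls the setting. The diffeomorphisms are constructed in Section \ref{sec:diffeo}. The main theorem is proved in Section \ref{sec:reps}, the results on states in Section \ref{sec:states}. Section \ref{sec:disc} discusses the remaining assumptions.

\section{General Setting}\label{sec:general}

\subsection{Averages of Unitaries}

\begin{lemma}\label{lem:powers}
Let $\HH=\bigoplus_{x\in X}\HH_x$. For $i=1,\dots,r$, let $\varphi_i$ be a permutation of $X$ and $U_i$ a unitary mapping each $\HH_x$ onto $\HH_{\varphi_ix}$. Assume that there are $X_i\subseteq X$ with $\varphi_i(X\setminus X_i)\subseteq X_i$, such that no $x$ lies in more than $\eps r$ of them. Then $\|\frac1r\sum_iU_i\|\le2\sqrt\eps$.
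\end{lemma}
\begin{proof}
Let $Q_i$ project onto $\bigoplus_{x\in X_i}\HH_x$. Since $(1-Q_i)U_i(1-Q_i)=0$, we have $U_i=Q_iU_i+(1-Q_i)U_iQ_i$. Thus $|\langle\xi,U_i\eta\rangle|\le\|Q_i\xi\|+\|Q_i\eta\|$ for unit vectors $\xi,\eta$. Now use $\sum_iQ_i\le\eps r$ and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:finetti}
Let $u_1,u_2,\dots$ be commuting unitaries whose joint spectral measure in a unit vector $\Omega$ is invariant under finite permutations. Let $E_i$ project onto $\ker(u_i-1)$. Then, in norm,
\[
\lim_{k\to\infty}\frac1k\sum_{j=1}^ku_1\cdots u_j\Omega=\lim_{k\to\infty}E_1\cdots E_k\Omega .
\]
\end{lemma}
\begin{proof}
We may assume that $u_i$ is multiplication by the coordinate $z_i$ on $U(1)^{\mathbb N}$ and that $\Omega=1$. The right-hand side is then the indicator function of the point $(1,1,\dots)$. By de Finetti's theorem \cite{HS}, the measure is a mixture of product measures $\rho^{\otimes\mathbb N}$. By dominated convergence, it suffices to treat one such product. If $\rho=\delta_1$, both sides are $1$. Otherwise the right-hand side vanishes almost everywhere, $\beta:=\int z\,d\rho\ne1$, and
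\[
\Bigl\|\frac1k\sum_{j=1}^kz_1\cdots z_j\Bigr\|^2=\frac1k+\frac2{k^2}\operatorname{Re}\sum_{j<l\le k}\beta^{l-j}\le\frac1k+\frac4{k|1-\beta|}.\qedhere
\]
\end{proof}

\subsection{Compact Groups}

We write $[a,b]=aba^{-1}b^{-1}$ in any group.

\begin{lemma}\label{lem:groups}
Let $G$ be a connected compact Lie group with Lie algebra $\mathfrak g$.
\begin{enumerate}
\item If $\mathfrak g$ is semisimple and $O$ is a neighbourhood of $e$, then the products of $\dim G$ commutators of elements of $O$ form a neighbourhood of $e$. In particular, commutators generate $G$.
\item If $\mathfrak g$ is simple and $g^2$ is not central, then the pairs $(c,c^{-1})$ with $c$ conjugate to $g$ generate $G\times G$ as an abstract group.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Choose $X_i,Y_i\in\mathfrak g$ whose brackets $[X_i,Y_i]$ form a basis. For small $\eps\neq0$ and $a_i=e^{\eps X_i}$, the vectors $(\operatorname{Ad}a_i-1)Y_i$ form a basis as well. So $t\mapsto\prod_i[a_i,e^{t_iY_i}]$ is a local diffeomorphism at $0$.

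2. We use the classical fact that every proper normal subgroup of $G$, closed or not, lies in the finite centre \cite{vdW}. The generated group $L$ is normalized by the diagonal, so it projects onto both factors, and $L_1=\{a:(a,e)\in L\}$ is normal in $G$. Moreover, $L$ is normalized by $(g,g)(g,g^{-1})=(g^2,e)$. Hence $L_1$ contains $\{[g^2,a]:a\in G\}$. This set is connected and has more than one point, so $L_1=G$. It follows that $L=G\times G$.
\end{proof}

\section{Quantum Geometric Background}\label{sec:background}

The facts in this section are from \cite[Sections 2--4]{F}. Throughout, $M$ is a connected, second countable analytic manifold of dimension $n$, without boundary, and $G$ is a nontrivial connected compact Lie group. Until Section \ref{sec:disc} we assume $n\ge2$. Paths are piecewise analytic and piecewise embedded, graphs are finite, and stratifications are semianalytic.

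\subsection{Hilbert Space}

The compact space $\Ab$ consists of the homomorphisms $h$ from the path groupoid to $G$. Under $\mu_0$, the parallel transports $h(\gamma)$ along the edges of a graph are independent and Haar distributed. Continuous functions of them are called cylindrical over that graph, and cylindrical functions are dense in $C(\Ab)$. A spin network function is a product of matrix elements of nontrivial irreducible representations, one for each edge of a graph.

Let $\Gamma$ run over the images of graphs in $M$, and let $\HH_\Gamma$ be the closed span of the spin network functions whose graph has image $\Gamma$. By \cite[Subsection 3.1]{F},
\begin{equation}\label{eq:decomp}
\HH_0=\bigoplus_\Gamma\HH_\Gamma,\qquad \HH_\varnothing=\mathbb C\one .
\end{equation}
Each stratified analytic diffeomorphism $\varphi$ of $M$, in particular each analytic one, defines a unitary $\alpha_\varphi$ with $\alpha_\varphi\HH_\Gamma=\HH_{\varphi\Gamma}$. Each gauge transform $\bar g\in\Gb=G^M$ defines a unitary $\beta_{\bar g}$. All of them fix $\one$. We write $P_0$ for the projection onto $\mathbb C\one$ and put $\omega_0(b)=\langle\one,b\one\rangle$.

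\subsection{Weyl Operators}

Two nontrivial paths define the same \emph{germ} if they share an initial segment. The germ is based at their initial point. Let $\kappa$ be a $G$-valued function on germs such that, for each edge, only finitely many germs running along it, in either direction, have $\kappa\ne e$. Then there is a unique $\mu_0$-preserving homeomorphism of $\Ab$ with
\[
h(\gamma)\longmapsto\kappa(\gamma)^{-1}\,h(\gamma)\,\kappa(\gamma^{-1})
\]
for every edge $\gamma$ along which $\kappa$ is trivial at all interior points. Its pull-back $w_\kappa$ is unitary, and
\[
w_\kappa w_{\kappa'}=w_{\kappa\kappa'},\qquad\alpha_\varphi w_\kappa\alpha_\varphi^{-1}=w_{\varphi_*\kappa}.
\]
Conjugation by $\beta_{\bar g}$ conjugates $\kappa(\gamma)$ by $\bar g(\gamma(0))$. If $\kappa$ equals $g$ on a set $A$ of germs and $e$ elsewhere, we write $v^A_g$ for $w_\kappa$.

The Weyl operator $w^S_d$ of a quasi-surface $S$ with intersection function $\sigma$ and smearing $d:M\to G$ is given by $\kappa(\gamma)=d(\gamma(0))^{\sigma(\gamma)}$ on the germs leaving $S$, and $\kappa=e$ on all others. (Compared with \cite{F} we have reversed the sign of $\sigma$, which only replaces each generator by its inverse.) It fixes all cylindrical functions over graphs disjoint from $S$.

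\subsection{Structure Data and Algebras}

Structure data consist of a group $\WW$ generated by some Weyl operators, a group $\DD$ of stratified analytic diffeomorphisms and a subgroup $\EE\subseteq\Gb$, such that the corresponding $\alpha_\varphi$ and $\beta_{\bar g}$ normalize $\WW$. The $C^*$-subalgebra $\alg$ of $\mathcal B(\HH_0)$ is generated by $C(\Ab)$ and $\WW$. It is the closed span of the products $fw$ with $f$ cylindrical and $w\in\WW$. The $C^*$-subalgebra $\ADiff$ is generated by $\alg$ and the $\alpha_\varphi$, and $\AAuto$ by $\ADiff$ and the $\beta_{\bar g}$. In each case, $\pi_0$ is the GNS representation of $\omega_0$. A vector in a representation $\pi$ is $\DD$-invariant if all $\pi(\alpha_\varphi)$ fix it, and $\DD$-$\EE$-invariant if all $\pi(\beta_{\bar g})$ do so as well.

\section{Two Types of Diffeomorphisms}\label{sec:diffeo}

\subsection{Stretching Diffeomorphisms}

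Fix any smooth Riemannian metric on $M$.

\begin{proposition}\label{prop:stretch}
For every integer $m\ge n$ there are $m^3$ analytic diffeomorphisms $\varphi_a$ of $M$ and closed subsets $Z_a=-Z_a$ of the unit tangent bundle, such that
\begin{enumerate}
\item $|D\varphi_a\,u|>2$ and $|D(\varphi_a^{-1})\,u|>2$ for all $u\in Z_a$;
\item every unit vector lies in $Z_a$ for all but at most $(2n+1)m^2$ indices $a$.
\end{enumerate}
\end{proposition}
\begin{proof}
The index will be $a=(i,j,k)\in\{1,\dots,m\}^3$. Its entries select a family of regions, a direction and a phase.

\emph{Regions.} We use coverings of Kolmogorov--Ostrand type \cite{O}. Triangulate $M$ so finely that each closed vertex star lies in a chart, and let $p_v$ be the barycentric coordinate of the vertex $v$. Put $\delta=1/((2m+1)(n+1))$. For each nonempty finite set $\tau$ of vertices, let
\begin{align*}
U_{i\tau}&=\{p_v>2i\delta\text{ for }v\in\tau,\quad p_v<2i\delta\text{ for }v\notin\tau\},\\
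K_{i\tau}&=\{p_v\ge(2i+1)\delta\text{ for }v\in\tau,\quad p_v\le(2i-1)\delta\text{ for }v\notin\tau\}.
\end{align*}
For fixed $i$, the $U_{i\tau}$ form a locally finite family of disjoint open sets, and $K_{i\tau}\subseteq U_{i\tau}$ is compact. Fix a chart on each $U_{i\tau}$. At any point $x$, at most $n+1$ of the $p_v$ are nonzero, and the largest is at least $(2m+1)\delta$. So $x$ lies in some $K_{i\tau}$ unless one of the $p_v(x)$ belongs to $((2i-1)\delta,(2i+1)\delta)$. This excludes at most $n+1$ values of $i$.

\emph{Directions and phases.} Let $|\cdot|_0$ be the Euclidean norm. Choose linear forms $\ell_1,\dots,\ell_m$ on $\R^n$, any $n$ of which are independent. Choose Euclidean unit vectors $e_j\in\ker\ell_j$; here we need $n\ge2$. There is $c>0$ with the following two properties. For each $u\ne0$, at most $n-1$ values of $j$ satisfy $|\ell_j(u)|<c|u|_0$. For each $\theta\in\R$, at most one value of $k$ satisfies $|\cos(\theta+k\pi/m)|<c$.

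\emph{Shears.} Let $\lambda$ be a smooth function with compact support in $U_{i\tau}$ that equals $1$ near $K_{i\tau}$. In the chart, put
\[
\psi(x)=x+\frac RN\,\lambda(x)\sin\theta(x)\;e_j,\qquad\theta(x)=N\ell_j(x)+\frac{k\pi}m .
\]
The constants $R$ and $N$ depend only on $(i,\tau)$, and $N$ is chosen after $R$. The map $\psi$ preserves the lines parallel to $e_j$, and $\theta$ is constant on them. For large $N$, its derivative along these lines is positive, so $\psi$ is a diffeomorphism supported in $\supp\lambda$. For large $N$ we also have $\psi^{\pm1}(x)=x\pm\frac RN\sin\theta(x)\,e_j$ near $K_{i\tau}$, whence
\[
D(\psi^{\pm1})\,u=u\pm R\cos\theta(x)\,\ell_j(u)\,e_j .
\]
This has Euclidean norm at least $(Rc^2-1)|u|_0$, provided that
\begin{equation}\label{eq:good}
x\in K_{i\tau},\qquad|\ell_j(u)|\ge c|u|_0,\qquad|\cos\theta(x)|\ge c.
\end{equation}
On $\supp\lambda$ the Euclidean and Riemannian norms are comparable, with constants independent of $R$ and $N$. So we may choose $R$ such that \eqref{eq:good} implies $|D(\psi^{\pm1})u|>2|u|$.

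For fixed $a$, the maps belonging to the different $\tau$ combine to a smooth diffeomorphism $\psi_a$ of $M$. Let $Z_a$ be the set of unit vectors $u\in T_xM$ satisfying \eqref{eq:good} for some $\tau$. It is closed by local finiteness. Property 1 holds for $\psi_a$, and property 2 follows from $(n+1)+(n-1)+1=2n+1$.

\emph{Analyticity.} Since $Z_a$ is closed and the unit spheres are compact, property 1 says that the $1$-jet of the diffeomorphism takes values in a certain open subset of $J^1(M,M)$. It is therefore an open condition in the strong $C^1$ topology. In this topology the diffeomorphisms are open and the analytic maps are dense \cite[Chapter 2]{H}. So $\psi_a$ may be replaced by an analytic diffeomorphism.
\end{proof}

\subsection{Elementary Moves}

\begin{definition}
An \emph{elementary move} is a map of $M$ that is given by $x\mapsto x+v(x)$ in an analytic chart and is the identity elsewhere. Here $v:\R^n\to\R^n$ has Lipschitz constant less than $1$, vanishes outside a finite complex of $n$-simplices in the range of the chart, and agrees on each of these closed simplices with a map analytic near it.
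\end{definition}

Elementary moves are localized stratified analytic diffeomorphisms in the sense of \cite{F}. The strata are the open simplices of the complex and the components of its complement. In what follows, all cut-off functions are piecewise linear with compact support.

Let $K\subseteq\R^n$ be a closed $(n-1)$-simplex. A \emph{placement} of $K$ is an analytic open embedding $\iota$ of a neighbourhood of $K$ into $M$. Placements are called \emph{disjoint} if the images of $K$ are. The next lemma is a version of the disc theorem \cite{Pa}.

\begin{lemma}\label{lem:move}
Let $\rho$ be an orientation reversing affine bijection of $\R^n$ with $\rho K=K$. Let $\iota$ and $\iota'$ be placements of $K$ in a connected open set $U\subseteq M$. Then there is a product $\varphi$ of elementary moves with compact supports in $U$, such that $\varphi\circ\iota$ equals $\iota'$ or $\iota'\circ\rho$ near $K$.
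\end{lemma}
\begin{proof}
Call two placements equivalent if such a product turns one into the other near $K$. Let $(\iota_t)$ be a $C^1$-continuous path of placements with a common domain and with values in a chart inside $U$. Given $t$, take a cut-off $\lambda$ supported in the image of $\iota_t$ and equal to $1$ near $\iota_t(K)$. For $t'$ close to $t$, the map $x\mapsto x+\lambda(x)(\iota_{t'}\iota_t^{-1}(x)-x)$ is an elementary move turning $\iota_t$ into $\iota_{t'}$. Hence all $\iota_t$ are equivalent.

Put the barycentre of $K$ at $0$. Then $\iota$ is equivalent to $x\mapsto\iota(tx)$ for $0<t\le1$. For small $t$, in any chart centred at $\iota(0)$, the path $x\mapsto\iota(stx)/s$ joins this placement to the linear map $tD\iota(0)$ as $s\to0$. So the class of $\iota$ depends only on the frame $D\iota(0)$. Small affine placements with nearby frames are joined by a path, so the class is locally constant on the frame bundle of $U$. This bundle is either connected or has two components, which $\rho$ interchanges.
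\end{proof}

\section{Representations of $\ADiff$ and $\AAuto$}\label{sec:reps}

\subsection{Spectral Gap}

\begin{theorem}\label{thm:gap}
The diffeomorphisms of Proposition \ref{prop:stretch} satisfy
\[
\Bigl\|\frac1{m^3}\sum_a\alpha_{\varphi_a}-P_0\Bigr\|\le2\sqrt{\frac{4n+2}m}.
\]
In particular, $P_0$ lies in the $C^*$-algebra generated by the analytic diffeomorphisms.
\end{theorem}
\begin{proof}
The operator vanishes on $\one$. On the orthogonal complement we apply Lemma \ref{lem:powers} to \eqref{eq:decomp}, with $X$ the set of nonempty $\Gamma$. Each of these has a length $0<L(\Gamma)<\infty$. Let $q_a(\Gamma)$ be the fraction of this length along which the unit tangent is not in $Z_a$, and put $X_a=\{\Gamma:q_a(\Gamma)>\frac12\}$. Integrating property 2 along $\Gamma$ gives $\sum_aq_a(\Gamma)\le(2n+1)m^2$. So $\Gamma$ lies in at most $(4n+2)m^2$ of the $X_a$.

If $\Gamma\notin X_a$, then property 1 shows that both $\varphi_a\Gamma$ and $\varphi_a^{-1}\Gamma$ are strictly longer than $\Gamma$. If also $\varphi_a\Gamma\notin X_a$, we get $L(\Gamma)=L(\varphi_a^{-1}\varphi_a\Gamma)>L(\varphi_a\Gamma)>L(\Gamma)$, which is absurd. Hence $\varphi_a(X\setminus X_a)\subseteq X_a$.
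\end{proof}

\subsection{Localized Version}

If $M$ is not compact, finitely many localized diffeomorphisms cannot have a spectral gap, because they fix all distant graphs. The following substitute will do.

\begin{proposition}\label{prop:local}
Let $\omega$ be a state on $\mathcal B(\HH_0)$ with $\omega(\alpha_\varphi)=1$ for all elementary moves $\varphi$. For compact $C\subseteq M$, let $P_C$ project onto $\bigoplus_{\Gamma\cap C=\varnothing}\HH_\Gamma$. Then $\omega(P_C)=1$.
\end{proposition}
\begin{proof}
By the Cauchy--Schwarz inequality, $\omega(\alpha_\varphi b)=\omega(b)$ for all $b$ and all products $\varphi$ of elementary moves. Consider an analytic open embedding of $S^1\times(-2,2)^{n-1}$ into $M$, with coordinates $(\theta,y)$. We call the image $V$ of $S^1\times(-1,1)^{n-1}$ a \emph{tube}. For each $\Gamma$, push the measure $|dy|$ on $\Gamma\cap V$ forward by $\theta$. This gives a finite measure $\nu_\Gamma$ on $S^1$. Let $X$ be the set of $\Gamma$ with $\nu_\Gamma\ne0$, and let $Q_V$ project onto $\bigoplus_{\Gamma\in X}\HH_\Gamma$.

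Choose disjoint open arcs $A_1,\dots,A_r\subseteq S^1$, and closed arcs $J_i\ne S^1$ whose interiors contain $S^1\setminus A_i$. Let $f_i$ be a small tent function, positive exactly on the interior of $J_i$. Let $\lambda$ be a cut-off in $(-2,2)^{n-1}$ equal to $1$ on $[-1,1]^{n-1}$. Then $(\theta,y)\mapsto(\theta+\lambda(y)f_i(\theta),y)$ is an elementary move. Its iterates push $S^1\setminus A_i$ towards an endpoint of $J_i$, and this endpoint lies in $A_i$. So some power $\varphi_i$ acts on $V$ as $g_i\times\mathrm{id}$ with $g_i(S^1\setminus A_i)\subseteq A_i$.

Since $\varphi_i$ preserves $V$ and $y$, we have $\nu_{\varphi_i\Gamma}=(g_i)_*\nu_\Gamma$. Put $X_i=\{\Gamma\in X:\nu_\Gamma(A_i)\ge\frac12\nu_\Gamma(S^1)\}$. Then $\varphi_i(X\setminus X_i)\subseteq X_i$, and no $\Gamma$ lies in more than two of the $X_i$. Lemma \ref{lem:powers} gives
\[
\omega(Q_V)=\omega\Bigl(\frac1r\sum_i\alpha_{\varphi_i}Q_V\Bigr)\le2\sqrt{2/r}.
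\]
As $r$ is arbitrary, $\omega(Q_V)=0$.

Every point has an open neighbourhood lying in two tubes whose fields $\partial_\theta$ are linearly independent there. If $\Gamma$ meets this neighbourhood, then it contains an arc in it, so $\nu_\Gamma\ne0$ for one of the two tubes. By compactness, $1-P_C\le\sum_VQ_V$ for finitely many tubes.
\end{proof}

Applied to vector states, the proposition shows that the only vectors of $\HH_0$ fixed by all elementary moves are the constants.

\subsection{Classification}

\begin{theorem}\label{thm:main}
Let $\dim M\ge2$, and let structure data be given such that
\begin{itemize}
\item[(a)] $\DD$ contains the analytic diffeomorphisms, or
\item[(b)] $\DD$ contains the elementary moves, and all surfaces are relatively compact.
\end{itemize}
Then every representation of $\ADiff$ with a cyclic $\DD$-invariant vector, and every representation of $\AAuto$ with a cyclic $\DD$-$\EE$-invariant vector, is unitarily equivalent to $\pi_0$.

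In case (a) there is, moreover, a set $\mathcal F$ of at most $(64n+32)^3$ analytic diffeomorphisms, depending only on $M$, with the following property. Every non-degenerate representation $\pi$ of either algebra is the direct sum of $d$ copies of $\pi_0$ and a representation $\pi_1$. Here $d$ is the dimension of the space of $\mathcal F$-invariant vectors, and
\begin{equation}\label{eq:kazhdan}
\max_{\varphi\in\mathcal F}\|\pi_1(\alpha_\varphi)\psi-\psi\|\ge\tfrac12\|\psi\|\qquad\text{for all }\psi .
\end{equation}
Every $\mathcal F$-invariant unit vector defines the state $\omega_0$.
\end{theorem}
\begin{proof}
By uniqueness of the GNS representation, the first assertion follows once we know that an invariant unit vector defines the state $\omega_0$.

(a) By Theorem \ref{thm:gap}, the projection $P=\pi(P_0)$ is defined. Let $\mathcal F$ consist of the $\varphi_a$ for $m=64n+32$. Their average $b_0$ satisfies $\|b_0-P_0\|\le\frac12$. Since $\alpha_\varphi P_0=P_0=P_0\alpha_\varphi$, the range of $P$ consists of invariant vectors. On $\ker P$ we have $\|\pi(b_0)\psi\|\le\frac12\|\psi\|$, so \eqref{eq:kazhdan} holds there. Hence the range of $P$ is exactly the space of $\mathcal F$-invariant vectors. For $\psi,\psi'$ in this space, the identity $P_0bP_0=\omega_0(b)P_0$ gives
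\[
\langle\psi,\pi(b)\psi'\rangle=\omega_0(b)\,\langle\psi,\psi'\rangle .
\]
So an orthonormal basis of the range of $P$ generates mutually orthogonal copies of $\pi_0$. The complement of these copies lies in $\ker P$.

(b) Extend the state of the invariant unit vector to a state $\omega$ on $\mathcal B(\HH_0)$. Let $f$ be cylindrical and $w\in\WW$. Choose a compact set $C$ containing the graph of $f$ and the surfaces of all factors of $w$. Functions in the range of $P_C$ are fixed by $w$, and they are jointly independent of $f$ under $\mu_0$. Hence $P_CfwP_C=\omega_0(fw)P_C$. By Proposition \ref{prop:local},
\[
\omega(fw)=\omega(P_CfwP_C)=\omega_0(fw).
\]
So $\omega=\omega_0$ on $\alg$. The full algebra is the closed span of the products $bu$, with $b\in\alg$ and $u$ in the group generated by the symmetries in question. Finally, $\omega(bu)=\omega(b)=\omega_0(b)=\omega_0(bu)$.
\end{proof}

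\begin{remark}
The standard data of \cite[Subsection 7.4]{F}, where $\DD$ consists of all stratified analytic diffeomorphisms, satisfy both (a) and (b). In (b), very few moves are used. We only need, for each tube and each arc $J_i$, a map acting on the tube as $g\times\mathrm{id}$, where $g$ moves exactly the interior points of $J_i$. The bump maps of \cite[Appendix C]{F}, from which the winding diffeomorphisms required there are built, have this form in suitable charts.
\end{remark}

\section{Invariant States on the Weyl Algebra}\label{sec:states}

An \emph{oriented simplex} is an open simplex $T$ of dimension less than $n$, whose closure lies in an analytic chart, together with an affine coordinate $z$ of that chart vanishing on $T$. Its \emph{sides} $T^\pm$ are the sets of germs based in $T$ with $\pm\dot z>0$. For the natural intersection function and the constant smearing $g\in G$, the Weyl operator is
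\[
w^T_g=v^{T^+}_g\,v^{T^-}_{g^{-1}} .
\]
We use the same notation for finite unions of simplices in $\{z=0\}$. Disjoint unions then correspond to products.

\begin{definition}
Structure data are \emph{simplicial} if $\DD$ contains the elementary moves and $\WW$ is the smallest group that contains all $w^T_g$ and is normalized by $\DD$ and $\EE$.
\end{definition}

The standard data of \cite[Subsection 7.4]{F} are simplicial, since a finite wide triangulation splits a Weyl operator into those of simplices. The group $\EE$ may be trivial.

Throughout this section the data are simplicial, and $\omega$ is a state on $\alg$ that is \emph{invariant} under conjugation by $\DD$ and $\EE$. Let $(\pi,\Omega)$ be its GNS representation. The symmetries are implemented by unitaries $U_\varphi$ and $V_{\bar g}$ fixing $\Omega$. We fix an oriented $(n-1)$-simplex $S$. The only consequence of regularity we will use is
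\begin{equation}\label{eq:R}
\lim_{t\to0}\omega\bigl(w^S_{\exp tX}\bigr)=1\qquad\text{for each }X\in\mathfrak g.\tag{R}
\end{equation}

\subsection{Fixed Vectors}

\begin{lemma}\label{lem:vacuum}
Let $\xi$ be fixed by all $U_\varphi$ and $V_{\bar g}$, and by $\pi(w^T_g)$ for all oriented $(n-1)$-simplices $T$ and all $g$. Then $\xi$ is fixed by $\pi(\WW)$, and $\langle\xi,\pi(\cdot)\xi\rangle=\|\xi\|^2\omega_0$.
\end{lemma}
\begin{proof}
Let $T$ have vertices $x_0,\dots,x_q$ with $q<n-1$. Take a small vector $u$ in its hyperplane that is not parallel to $T$. The open simplex with vertices $x_0+u,x_0-u,x_1,\dots,x_q$ is the disjoint union of $T$ and two open $(q+1)$-simplices. By downward induction on $q$, all $\pi(w^T_g)$ fix $\xi$, and hence so does $\pi(\WW)$.

It remains to identify the measure that $\xi$ defines on $\Ab$. We argue as in \cite{LOST}. Split an edge of a graph at a smooth interior point as $\gamma'\gamma''$. The Weyl operators of this point, oriented transversally, replace $h(\gamma')h(\gamma'')$ by $h(\gamma')g^{-2}h(\gamma'')$ and leave the other edges alone. They preserve the measure, and $g^{-2}$ runs through all of $G$. Averaging this element over $G$ shows that the transport along the edge is Haar distributed and independent of the others. So the measure is $\|\xi\|^2\mu_0$.
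\end{proof}

A \emph{tile} consists of a closed $(n-1)$-simplex $K\subseteq\R^n$ and a function $\kappa$ as in Section \ref{sec:background} that is trivial on germs not based in $K$. We require that some orientation reversing affine map preserves both $K$ and $\kappa$, and that $w_{\iota_*\kappa}\in\WW$ for one placement $\iota$. By Lemma \ref{lem:move}, the latter then holds for all placements.

\begin{lemma}\label{lem:tile}
For each tile there is a vector $\xi$ with the following property. For every sequence of disjoint placements $\iota_i$, with $u_i=\pi(w_{\iota_{i*}\kappa})$ and $E_i$ the projection onto $\ker(u_i-1)$,
\begin{equation}\label{eq:xi}
\xi=\lim_{k\to\infty}E_1\cdots E_k\Omega=\lim_{k\to\infty}\frac1k\sum_{j=1}^ku_1\cdots u_j\Omega .
\end{equation}
This vector is fixed by all $\pi(w_{\iota_*\kappa})$, by all $U_\varphi$, and by $V_{\bar g}$ whenever $\bar g\in\EE$ is trivial on some nonempty open set.
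\end{lemma}
\begin{proof}
Disjoint placements give commuting operators. The complement of finitely many disjointly placed copies of $K$ is connected. By Lemma \ref{lem:move}, we may therefore replace one member of a disjoint $k$-tuple by any placement disjoint from the other members, without changing the joint spectral measure in $\Omega$. Given two disjoint $k$-tuples, there is a third one disjoint from both. So this measure is the same for all disjoint $k$-tuples, and Lemma \ref{lem:finetti} shows that the two limits agree.

The numbers $q_k=\|E_1\cdots E_k\Omega\|^2$ do not depend on the placements, and they converge. If two $k$-tuples together form a disjoint $2k$-tuple, then
\[
\|E_1\cdots E_k\Omega-E'_1\cdots E'_k\Omega\|^2=2(q_k-q_{2k}),
\]
which tends to $0$. Passing through a third tuple again, we see that $\xi$ does not depend on the sequence.

Every placement starts a disjoint sequence, which gives the first invariance. Each $\varphi\in\DD$ is an analytic embedding on some open set, and it maps a sequence placed there to another admissible sequence. So $U_\varphi\xi=\xi$. For $\bar g$, place the sequence where $\bar g$ is trivial.
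\end{proof}

The tiles below depend on $g\in G$ in such a way that $\kappa_{g^l}=(\kappa_g)^l$. We write $\xi_g$ for their vectors. Since $\xi_g$ is an orthogonal projection of $\Omega$ and $\ker(u-1)\subseteq\ker(u^l-1)$, we have
\begin{equation}\label{eq:roots}
\|\Omega-\xi_g\|^2=1-\|\xi_g\|^2,\qquad\|\xi_{\exp X}\|\ge\|\xi_{\exp(X/l)}\|\quad(l\in\mathbb N).
\end{equation}

\subsection{Dimension at Least Three}

Let $n\ge3$. A \emph{cell} $B=T\cup F$ is the union of an oriented $(n-1)$-simplex and one of its open facets. The operators $w^B_g$ are the placements of one tile. The required symmetry exchanges two vertices of $F$ and preserves $z$. In this subsection, $\xi_g$ is the vector of that tile.

\begin{lemma}\label{lem:absorb}
For all $g\in G$ we have $\omega(w^S_g)=\langle\xi_g,\pi(w^S_g)\xi_g\rangle$.
\end{lemma}
\begin{proof}
Near an interior point of a facet of $S$, there are affine coordinates $(s,y,z)\in\R\times\R^{n-2}\times\R$ in which $S=\{s<0,\ z=0\}$. Since $n\ge3$, we find there infinitely many disjoint open balls centred on $\{s=z=0\}$. In the $i$-th ball, choose a small open $(n-2)$-simplex $F_i\subseteq\{s=z=0\}$. Let $f_i(y)$ be the least barycentric coordinate of $y$ on $F_i$, and $0$ elsewhere. Choose a cut-off $\lambda_i(s,z)$ with $\lambda_i(0,0)=1$, such that $\lambda_if_i$ is supported in the ball.

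For small $\eps_i>0$, the map $s\mapsto s+\eps_i\lambda_i(s,z)f_i(y)$ is an elementary move preserving $y$ and $z$. It maps $S$ onto the disjoint union of $S$ and the cell $B_i=\{0\le s<\eps_if_i(y),\ z=0\}$. Applying the first $j$ of these moves gives
\[
\omega(w^S_g)=\omega\bigl(w^S_g\,w^{B_1}_g\cdots w^{B_j}_g\bigr)\qquad\text{for all }j.
\]
Averaging over $j$ and using \eqref{eq:xi}, we get $\omega(w^S_g)=\langle\Omega,\pi(w^S_g)\xi_g\rangle$. Since $\pi(w^S_g)$ commutes with the $E_i$, we may replace $\Omega$ by $\xi_g$.
\end{proof}

\begin{lemma}\label{lem:flip}
Let $\xi$ be fixed by all $U_\varphi$, and by $\pi(w^B_g)$ for all cells $B$ and all $g$. Then $\xi$ is fixed by $\pi(w^T_g)$ for all oriented $(n-1)$-simplices $T$ and all $g$.
\end{lemma}
\begin{proof}
Write $u_T=\pi(w^T_g)$, and work in a convex chart neighbourhood of $\overline T$. If $T$ and $T'$ lie in the same oriented hyperplane and share a facet $F$, then $u_T\xi=u_F^{-1}\xi=u_{T'}\xi$. Replace the vertices of $T$, one at a time, by generic points of a small ball in the hyperplane away from $\overline T$. This yields $T'$ with $\overline{T'}\cap\overline T=\varnothing$ and $u_{T'}\xi=u_T\xi$.

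Apply Lemma \ref{lem:move} in $M\setminus\overline{T'}$ to the placement of $\overline T$ given by the chart and its composition with $z\mapsto-z$. For $\rho$, take a map that exchanges two vertices and preserves $z$. We obtain $\varphi\in\DD$ that is the identity near $\overline{T'}$ and maps $T$ onto itself with the sides exchanged. Hence
\[
u_T^{-1}\xi=U_\varphi u_T\xi=U_\varphi u_{T'}\xi=u_{T'}\xi=u_T\xi .
\]
So $\pi(w^T_{g^2})\xi=\xi$, and every element of $G$ is a square.
\end{proof}

\subsection{Dimension Two}

The boundary of a segment has no room for bumps. However, two bent segments may overlap in arbitrarily many pieces, and commutators detect this.

\begin{proposition}\label{prop:two}
Let $n=2$, let $G$ be semisimple, and assume \eqref{eq:R}. Then $\pi(w^T_g)\Omega=\Omega$ for all oriented segments $T$ and all $g$.
\end{proposition}
\begin{proof}
Put $|w|=\|\pi(w)\Omega-\Omega\|$. This function on $\WW$ is subadditive, and it is invariant under inversion and under $\DD$.

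\emph{Continuity.} We have $w^S_aw^S_bw^S_a=w^S_{aba}$. For a basis $X_1,\dots,X_d$ of $\mathfrak g$, the palindromes $e^{t_1X_1}\cdots e^{t_dX_d}e^{t_dX_d}\cdots e^{t_1X_1}$ give coordinates on $G$ near $e$. So \eqref{eq:R} implies $|w^S_g|\to0$ as $g\to e$. Put $A=S^+$. Comparing values on the two sides of $S$, we find
\[
v^A_{[a,b]}=w^S_a\,w^S_b\,(w^S_{ba})^{-1}.
\]
By Lemma \ref{lem:groups}, all $v^A_g$ lie in $\WW$, and $|v^A_g|\to0$ as $g\to e$.

\emph{Overlaps.} Let $S=(-1,1)\times\{0\}$ in coordinates $(s,z)$. Choose disjoint closed intervals $I_1,I_2,\ldots\subseteq(-1,1)$ of positive length, and put $f_k(s)=\dist(s,I_1\cup\dots\cup I_k)$. Let $\lambda$ be a cut-off equal to $1$ near $\overline S$. For a small $\eps>0$ independent of $k$, the maps $\varphi_k(s,z)=(s,z+\eps\lambda(s,z)f_k(s))$ are elementary moves.

Let $A_i$ be the set of germs based in $I_i\times\{0\}$ along which $z-\eps\dist(s,I_i)$ has positive initial derivative. Then $A\cap\varphi_kA=A_1\cup\dots\cup A_k$, and therefore
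\[
v^{A_1}_{[a,b]}\cdots v^{A_k}_{[a,b]}=\bigl[v^A_a,\ v^{\varphi_kA}_b\bigr].
\]
The right-hand side has $|\cdot|\le2|v^A_a|+2|v^A_b|$, whatever $k$ is. By Lemma \ref{lem:groups} again, all $v^{A_i}_g$ lie in $\WW$, and
\[
\sup_k\bigl|v^{A_1}_g\cdots v^{A_k}_g\bigr|\longrightarrow0\qquad\text{as }g\to e.
\]
The $A_i$ are homothetic to each other and have a mirror symmetry in $s$. So the $v^{A_i}_g$ are disjoint placements of one tile. By \eqref{eq:xi}, its vector $\xi_g$ tends to $\Omega$ as $g\to e$. By \eqref{eq:roots}, $\xi_g=\Omega$ for all $g$.

\emph{Cutting.} Let $\mathcal I$ be the family of sets $C$ of germs such that, for all $g$, the operator $v^C_g$ lies in $\WW$ and $\pi(v^C_g)\Omega=\Omega$. We have just seen that $\mathcal I$ contains all placements of $A_1$. It is closed under intersections, because $[v^C_a,v^{C'}_b]=v^{C\cap C'}_{[a,b]}$. Hence it is closed under differences and finite unions.

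Intersect two affine placements of $A_1$ whose segments cross at an interior point $p$. This gives the set of germs at $p$ pointing into an open sector, and every sector of angle less than $\pi$ arises in this way. An open half-plane is the union of two such sectors, so the sides of oriented points belong to $\mathcal I$. Finally, a side of an open segment $T$ is obtained from an affine placement of $A_1$ on $\overline T$ by removing the corresponding sides of the two endpoints. So $T^\pm\in\mathcal I$.
\end{proof}

\subsection{Two Further States}

We prescribe values on the products $fw$, with $f$ cylindrical and $w\in\WW$. If any finitely many of these values are taken by some state, then all of them are taken by one state, by weak-$*$ compactness. The first state below is the usual trace of a crossed product. The second is an exponentiated form of the two-dimensional example in \cite{LOST}.

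\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item There is an invariant state $\tau$ with $\tau(f)=\int f\,d\mu_0$ and $\tau(fw)=0$ for $w\ne1$. It is not regular.
\item If $n=2$ and $G$ is not semisimple, there is a regular invariant state different from $\omega_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Let finitely many $f$ and $w_\kappa\ne1$ be given. Choose finitely many germs such that each $\kappa$ is nontrivial on one of them. Represent them by edges $\gamma_j$ that meet at most in their initial points. Take these edges so short that each $w_\kappa$ acts on $h(\gamma_j)$ just by left multiplication with $\kappa(\gamma_j)^{-1}$, and that they cover no edge of a graph underlying the $f$ completely. Then the $h(\gamma_j)$ are independent of each other and of the $f$.

Let $\vartheta\in L_2(G)$ be a unit vector supported near $e$, and put $\psi=\prod_j\vartheta(h(\gamma_j))$. Then $\langle\psi,f\psi\rangle=\int f\,d\mu_0$. If the support of $\vartheta$ is small enough, then $\psi$ and $w_\kappa\psi$ have disjoint supports, so $\langle\psi,fw_\kappa\psi\rangle=0$. Hence $\tau$ exists. It is clearly invariant, and $\tau(w^S_g)=0$ for all $g\ne e$.

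2. Let $\chi:G\to U(1)$ be a nontrivial character. For each $p\in M$ fix a chart centred at $p$, and let $c_p$ be a small circle around $p$ in it. Each $w\in\WW$ multiplies the function $\chi(h(c_p))$ by a phase. We compute this phase for the generators and all sufficiently small radii. Gauge transforms do not affect it, and it is $1$ for generators belonging to points.

Consider a segment $T$ with smearing $g$, and let $\varphi\in\DD$. Near all but finitely many points of $T$, the map $\varphi$ agrees on each of the two closed half-discs along $T$ with an analytic diffeomorphism. So $\varphi T$ is a piecewise analytic arc, and, apart from finitely many base points, $\varphi T^\pm$ consist of the transversal germs on its two sides. A small circle $c_p$ crosses this arc transversally. It does so twice, in opposite senses, if $p\in\varphi T$, once if $p$ is an endpoint, and not at all otherwise. The phase is thus $\chi(g)^{\pm2}$ at the two endpoints, according to the sense of the crossing, and $1$ elsewhere.

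In this way we get characters $\partial_p:\WW\to U(1)$, and for each $w$ only finitely many $\partial_p(w)$ differ from $1$. On generators, hence everywhere, $\partial_{\varphi p}(\alpha_\varphi w\alpha_\varphi^{-1})=\partial_p(w)^{\pm1}$, where the sign is the local degree of $\varphi$ at $p$. So the prescription
\[
\omega(fw)=\int f\,d\mu_0\ \prod_p\operatorname{Re}\partial_p(w)
\]
is invariant. To realize finitely many of its values, take the vector states of the unimodular functions $\prod_p\chi(h(c_p))^{\pm1}$, with $p$ running over the relevant points, and average over all choices of signs. The function $t\mapsto\omega(fw\,w_t\,f'w')$ is continuous whenever $w_t$ is a conjugate of some $w^T_{\exp tX}$, or a finite product of such conjugates. So $\omega$ is regular. Finally, $\omega(w^S_g)=(\operatorname{Re}\chi(g^2))^2$ is not identically $1$.
\end{proof}

\subsection{Classification}

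\begin{theorem}\label{thm:states}
Let simplicial structure data with $\dim M\ge2$ be given. Then $\omega_0$ is the only regular invariant state on $\alg$ iff $\dim M\ge3$ or $G$ is semisimple. In these cases it is even the only invariant state satisfying \eqref{eq:R}. Non-regular invariant states exist in all cases.
\end{theorem}
\begin{proof}
Assume \eqref{eq:R}. If $n\ge3$, then Lemma \ref{lem:absorb} and \eqref{eq:roots} give
\[
\|\xi_{\exp X}\|^2\ge\|\xi_{\exp(X/l)}\|^2\ge\bigl|\omega\bigl(w^S_{\exp(X/l)}\bigr)\bigr|\longrightarrow1\qquad(l\to\infty).
\]
So $\xi_g=\Omega$ for all $g$. Lemmas \ref{lem:tile}, \ref{lem:flip} and \ref{lem:vacuum} now show $\omega=\omega_0$. If $n=2$ and $G$ is semisimple, use Proposition \ref{prop:two} and Lemma \ref{lem:vacuum}. The remaining assertions are Proposition \ref{prop:examples}.
\end{proof}

\begin{theorem}\label{thm:weight}
Let simplicial structure data be given, with $\dim M\ge3$, $\EE=\Gb$ and $\mathfrak g$ simple. Let $\omega$ be any invariant state on $\alg$, and let $p$ be the largest number with $p\,\omega_0\le\omega$. Then
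\[
\omega(w^S_g)=p
\]
for every oriented $(n-1)$-simplex $S$ and every $g$ whose square is not central. In particular, an extremal invariant state is $\omega_0$ as soon as one of these expectation values is nonzero.
\end{theorem}
\begin{proof}
Let $\xi=\xi_g$ be the vector of the cell tile. Every gauge transform is a product of two that are trivial on nonempty open sets. By Lemma \ref{lem:tile}, $\xi$ is therefore fixed by all $U_\varphi$ and $V_{\bar g}$. Using constant gauge transforms, we see that $\xi$ is fixed by $\pi(w^B_c)$ for all cells $B$ and all conjugates $c$ of $g$. The map $(a,b)\mapsto v^{B^+}_av^{B^-}_b$ is a homomorphism. So, by Lemma \ref{lem:groups}, $\xi$ is fixed by $\pi(w^B_c)$ for all $c\in G$. Lemmas \ref{lem:flip} and \ref{lem:vacuum} show that $\xi$ is fixed by $\pi(\WW)$ and defines the functional $\|\xi\|^2\omega_0$. Lemma \ref{lem:absorb} now gives $\omega(w^S_g)=\|\xi\|^2$. It remains to prove $p=\|\xi\|^2$.

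If $\xi\ne0$, the closure of $\pi(\alg)\xi$ is a copy of $\HH_0$ on which $U_\varphi$ acts as $\alpha_\varphi$. The component of $\Omega$ in this subspace is $\DD$-invariant, hence a multiple of $\xi$ by Proposition \ref{prop:local}. It equals $\xi$, because $\langle\xi,\Omega\rangle=\|\xi\|^2$. So $\omega\ge\|\xi\|^2\omega_0$, which holds trivially for $\xi=0$ as well.

Conversely, let $Q$ project onto the $\pi(\WW)$-fixed vectors. Since $Q\le E_i$ for all $i$, we have $Q\Omega=Q\xi=\xi$. From $p\,\omega_0\le\omega$ we get an operator $0\le Y\le1$ in $\pi(\alg)'$ such that $Y\Omega$ defines the functional $p\,\omega_0$. As $\omega_0=1$ on $\WW$, the vector $Y\Omega$ is fixed by $\pi(\WW)$. Hence $p=\|QY\Omega\|^2=\|YQ\Omega\|^2\le\|\xi\|^2$.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Remaining Assumptions}

Theorem \ref{thm:main} fails for $M=S^1$. Let $c$ be the loop running once around $M$. Let $\vartheta_k$ be normalized class functions on $G$, invariant under inversion, whose supports shrink to $e$. The vectors $\vartheta_k(h(c))$ are invariant under all diffeomorphisms and gauge transforms. So the GNS vector of any cluster point of their states is invariant and cyclic. This vector is annihilated by the function $\dist(h(c),e)$, which acts injectively in $\pi_0$.

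In case (b), the surfaces have to be relatively compact. Take $M=\R^3$ and $G=U(1)$, let $\DD$ consist of localized diffeomorphisms, and admit a plane $S$. Consider the vectors $h(\gamma_k)$, where the $\gamma_k$ are short edges that cross $S$ upwards and move off to infinity. A cluster point of their states satisfies $\omega(\alpha_\varphi)=1$ and $\omega(w^S_g)=g^{-2}$. Its GNS representation of $\ADiff$ is not equivalent to $\pi_0$, since all invariant vectors in $\HH_0$ are constant.

\subsection{The Role of Regularity}

Regularity is needed in Theorem \ref{thm:states} but not in Theorem \ref{thm:main}, and the difference lies in the norm. A representation of $\ADiff$ has to respect the inequality of Theorem \ref{thm:gap}, whereas unitaries that merely implement the diffeomorphisms need not. For instance, the GNS representation of the trace $\tau$ and its unitaries $U_\varphi$ do not combine to a representation of $\ADiff$. For simplicial data with $\dim M\ge3$ or $G$ semisimple, the two theorems together say that an invariant state has this extension property iff it is regular.

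\subsection{Open Issues}

Unlike Theorem \ref{thm:main}, the results of Section \ref{sec:states} are confined to the surfaces and smearings of \cite{F}, and they do not describe the non-regular states completely.

\begin{question}
For which larger classes of surfaces and smearings does Theorem \ref{thm:states} hold?
\end{question}

\begin{question}
What are the extremal invariant states with $p=0$ in Theorem \ref{thm:weight}?
\end{question}

\end{document}
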